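\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\op}{\mathrm{op}}
\numberwithin{equation}{section}

\begin{document}

\title[$\tau$-orbits and brick-Brauer-Thrall conjectures]{$\tau$-orbits, generalized standard components and brick-Brauer-Thrall conjectures}
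\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mousavand and Paquette proved that a representation-infinite algebra with a generalized standard Auslander-Reiten component has infinitely many stable bricks of one dimension, an infinite semibrick, and a rational ray outside its $\tau$-tilting fan. Their proof rests on the structure theory of such components. We give a short proof from textbook Auslander-Reiten theory, in which the shape of the component plays no role. Up to duality, some quotient algebra has a module all of whose Auslander-Reiten translates have projective dimension one. A telescoping sum over these translates gives the ray, and a dimension count gives the bricks.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}\label{sec:intro}

Let $k$ be an algebraically closed field, and let $A$ be a basic connected finite dimensional $k$-algebra with $n$ simple modules. Modules are finite dimensional left modules and are counted up to isomorphism. A \emph{brick} is a module with endomorphism algebra $k$, and a \emph{semibrick} is a set of bricks with no nonzero morphisms between distinct members. The brick-Brauer-Thrall conjectures predict that an algebra with infinitely many bricks has each of the properties (2)--(5) below.

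\medskip

A component $\cC$ of the Auslander-Reiten quiver $\Gamma_A$ is \emph{generalized standard}, in the sense of Skowro\'nski \cite{Sk}, if the infinite radical of $\modu A$ vanishes on every pair of modules of $\cC$. Extending work of Chindris, Kinser and Weyman \cite{CKW} on preprojective components, Mousavand and Paquette settled the conjectures for all algebras with such a component \cite[Theorem C]{MP1}. The purpose of this note is to give a simpler proof of their theorem. We state it in its complete form, which combines \cite[Theorem 5.2 and Corollary 5.3]{MP1}.

\medskip

\textbf{Theorem A} (Mousavand--Paquette)\textbf{:}
Suppose that some component of $\Gamma_A$ is generalized standard. Then these conditions are equivalent:
\begin{enumerate}
\item $A$ is representation-infinite;
\item Some rational ray is not contained in the $\tau$-tilting fan of $A$;
\item There are $\theta\in K_0(\proj A)$ and $d>0$ such that infinitely many modules of dimension $d$ are $\theta$-stable;
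\item $A$ has infinitely many bricks of one dimension;
\item $A$ has an infinite semibrick;
\item $A$ has infinitely many bricks;
\item Some irreducible component of a representation variety of $A$ has no dense orbit.
\end{enumerate}

\medskip

The proof in \cite{MP1}, which is the only earlier proof we know, starts from the structure theorem of Malicki and Skowro\'nski \cite{MS}. That theorem describes an infinite generalized standard component by means of tilted algebras and generalized multicoil enlargements. The tilted case is then reduced to tame concealed algebras (see \cite{HV}), and the multicoil case to a computation in a stable tube. Condition (2) is obtained last, from $\tau$-tilting reduction \cite{Ja} and a theorem of \cite{MP4} on orbits of labeling bricks.

None of these tools is used here, nor are the separate results of \cite{MP1} on Hom-orthogonal modules. We pass from (1) directly to (2) through the next two statements. The first one takes the place of the structure theory.

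\medskip

\textbf{Proposition B:}
If $\Gamma_A$ has an infinite generalized standard component, then there are a quotient $\Lambda$ of $A$ or of $A^{\op}$ and a $\Lambda$-module $X$ such that $\pd_\Lambda \tau_\Lambda^jX=1$ for all $j\geq 0$.

\medskip

The second one holds for every algebra, and does not distinguish between periodic and non-periodic $\tau$-orbits.

\medskip

\textbf{Proposition C:}
If an algebra $\Lambda$ has a module $X$ with $\pd_\Lambda\tau_\Lambda^jX=1$ for all $j\geq0$, then some rational ray is not contained in the $\tau$-tilting fan of $\Lambda$.

\medskip

The implication $(2)\Rightarrow(3)$ was recently shown for arbitrary algebras in \cite[Theorem A]{MP3}, after Asai \cite[Theorem 5.4]{As} had obtained $(2)\Rightarrow(5)$. We include a complete proof of $(2)\Rightarrow(3)$, which is that of \cite{MP3} with a shorter dimension count. The remaining implications are routine. Beyond the basic properties of almost split maps and of $\tau$, the only results of representation theory that we quote are the two textbook facts (F1) and (F2) of Section \ref{sec:prelim}.

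\medskip

Several other ideas below have earlier sources. Skowro\'nski \cite{Sk} studied generalized standard components by making them faithful, which bounds the projective dimension in a stable tube, and by counting summands of $\tau$-rigid modules. Minimal quotients are used in \cite{MP4} to obtain faithful modules of projective dimension one. Our use of cogeneration by cofinite subsets is in the spirit of the preinjective partitions of Auslander and Smal\o{} \cite{AS}. The closest predecessor of Proposition C is \cite[Theorem 1.3]{MP2}, where the same quadratic form and a limit of $g$-vectors give a rational ray outside the fan. That result concerns a minimal brick-infinite algebra with infinitely many indecomposable $\tau$-rigid modules whose endomorphism algebras grow subquadratically. Here sums along a $\tau$-orbit replace those modules, so that neither minimality nor $\tau$-rigidity is required.

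\medskip

The note is arranged as follows. Section \ref{sec:prelim} fixes the notation and records some elementary facts. Section \ref{sec:stable} produces stable modules from a ray outside the fan, and Section \ref{sec:orbits} proves Proposition C. In Section \ref{sec:components} we prove Proposition B and deduce Theorem A.

\section{Preliminaries and Background}\label{sec:prelim}

Our general references are \cite{ARS} and \cite{ASS}.

\medskip

\noindent\textbf{Notations and setting}:
The letter $\Lambda$ stands for a basic finite dimensional $k$-algebra, which need not be connected. We write $D=\Hom_k(-,k)$ for the duality, $\nu=D\Hom_\Lambda(-,\Lambda)$ for the Nakayama functor, and $\hom(M,N)=\dim_k\Hom(M,N)$. For a set $\cX$ of modules, $\add\cX$ consists of the direct summands of finite direct sums of its members. ``Almost all'' allows finitely many exceptions. We use the following two facts.

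\begin{itemize}
\item[(F1)] If the Auslander-Reiten quiver of a connected algebra has a finite component, then the algebra is representation-finite \cite[VII.2.1]{ARS}.
\item[(F2)] If $\Hom_\Lambda(M,\tau M)=0$, then the number of non-isomorphic indecomposable summands of $M$ is at most the number of simple $\Lambda$-modules \cite[VIII.5.3]{ASS}.
\end{itemize}

\subsection{Weights and the $\tau$-tilting fan}

A \emph{weight} is an element of $K_0(\proj\Lambda)$. Weights are evaluated on modules by $[P](M)=\hom(P,M)$, and are additive on short exact sequences. For a morphism $f:P_1\to P_0$ of projective modules, put
\[
[f]=[P_0]-[P_1],\qquad C_f=\coker f,\qquad K_f=\ker\nu f .
\]
If $f$ is a minimal presentation of $M$, then $K_f=\tau M$, and $g^M=[f]$ is the \emph{$g$-vector} of $M$.

For any module $M$, the map $\Hom(f,M)$ has kernel $\Hom(C_f,M)$, while its dual $\Hom(M,\nu f)$ has kernel $\Hom(M,K_f)$. Therefore
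\begin{equation}\label{eq:weight}
[f](M)=\hom(C_f,M)-\hom(M,K_f).
\end{equation}
Since $\Hom(D\Lambda,\nu f)\cong f$, we also have
\begin{equation}\label{eq:kernel}
\ker f\cong\Hom(D\Lambda,K_f).
\end{equation}
In particular, $\pd M=1$ if and only if $\tau M\neq0$ and $\Hom(D\Lambda,\tau M)=0$.

\medskip

Call $f$ \emph{rigid} if $\Hom(C_f,K_f)=0$. Every $f$ is the direct sum of a minimal presentation of $M=C_f$, a map $P\to0$ and an isomorphism. Then $[f]=g^M-[P]$ and $K_f=\tau M\oplus\nu P$. So $f$ is rigid precisely when $(M,P)$ is a \emph{$\tau$-rigid pair}, that is, $\Hom(M,\tau M)=0=\Hom(P,M)$.

Each $\tau$-rigid pair determines a cone in $K_0(\proj\Lambda)\otimes\mathbb R$, spanned by the vectors $g^{M'}$ and $-[P']$ for the indecomposable summands $M'$ of $M$ and $P'$ of $P$. These cones make up the \emph{$\tau$-tilting fan} (see \cite{DIJ}). Thus a weight lies in the fan if and only if some positive integer multiple of it equals $[f]$ with $f$ rigid. One calls $\Lambda$ \emph{$E$-finite} if every weight lies in the fan, and \emph{$E$-infinite} otherwise. Condition (2) of Theorem A says that $A$ is $E$-infinite.

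\begin{lemma}\label{lem:transfer}
If $\Lambda$ is $E$-finite, then so are $\Lambda^{\op}$ and every quotient $B$ of $\Lambda$.
\end{lemma}

\begin{proof}
The assignments $f\mapsto f^*=\Hom_\Lambda(f,\Lambda)$ and $f\mapsto B\otimes_\Lambda f$ induce surjections between the groups of weights, so it suffices to see that they preserve rigidity. For the first, $C_{f^*}\cong DK_f$ and $K_{f^*}\cong DC_f$. For the second, $C_{B\otimes f}$ is a quotient of $C_f$, and the natural inclusions $\nu_B(B\otimes P_i)\cong D\Hom_\Lambda(P_i,B)\subseteq\nu P_i$ embed $K_{B\otimes f}$ in $K_f$.
\end{proof}

\subsection{Powers of the radical}

Let $\rad^m$ be the $m$th power of the radical of $\modu A$, and $\rad^\infty=\bigcap_m\rad^m$. If $\cC$ is a generalized standard component and $M,N\in\add\cC$, then $\rad^\infty(M,N)=0$. As $\Hom(M,N)$ is finite dimensional, it follows that $\rad^m(M,N)=0$ for large $m$. The next lemma is standard.

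\begin{lemma}\label{lem:radical}
Let $\cC$ be a generalized standard component of $\Gamma_A$, and $N\in\add\cC$.
\begin{enumerate}
\item For each $m\geq1$ there are a morphism $u:N\to N'$ in $\rad^m$, with $N'\in\add\cC$, and a finite subset of $\cC$ such that every morphism from $N$ to an indecomposable module outside this subset factors through $u$.
\item If $Z$ is an indecomposable submodule of a module in $\add\cC$ and $\Hom(N,Z)\neq0$, then $Z\in\cC$. In particular, $\add\cC$ contains the images of its morphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $N_0=N$, and let $N_i\to N_{i+1}$ be the direct sum of the minimal left almost split maps of the indecomposable summands of $N_i$. This is a radical morphism in $\add\cC$. Any morphism from $N_i$ to an indecomposable module which is not a summand of $N_i$ factors through it. Take the composite $u:N_0\to N_m$, and the set of indecomposable summands of $N_0,\dots,N_{m-1}$.

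(2) If $Z\notin\cC$, then $\Hom(N,Z)=\rad^\infty(N,Z)$ by (1). A nonzero morphism $N\to Z$, followed by the given inclusion, is then a nonzero morphism of $\add\cC$ lying in $\rad^\infty$. This is impossible.
\end{proof}

\section{Stable modules and rays outside the fan}\label{sec:stable}

For a weight $\eta$, a nonzero module $S$ is \emph{$\eta$-stable} if $\eta$ vanishes on $S$ and is negative on every nonzero proper submodule. The following is \cite[Theorem A]{MP3}. The minimal image and the incidence variety in the proof are taken from Proposition 2.4 and Lemma 2.2 of that paper.

\begin{proposition}\label{prop:stable}
If $\Lambda$ is $E$-infinite, then for some weight $\eta$ there are infinitely many $\eta$-stable modules with the same dimension vector.
\end{proposition}

\begin{proof}
Let $\theta=[P_0]-[P_1]$ lie outside the fan, and put $V=\Hom(P_1,P_0)$. No $f\in V$ is rigid, so we can choose a nonzero morphism $C_f\to K_f$ whose image $S=S_f$ has the least possible dimension. For $0\neq L\subsetneq S$, minimality gives $\Hom(C_f,L)=0=\Hom(S/L,K_f)$. As $L$ is a submodule of $K_f$ and $S/L$ is a quotient of $C_f$, formula \eqref{eq:weight} yields $\theta(L)<0<\theta(S/L)$. The weight $\eta=(\dim S)\theta-\theta(S)[\Lambda]$ vanishes on $S$, and
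\[
\eta(L)=\dim(S/L)\,\theta(L)-(\dim L)\,\theta(S/L)<0 .
\]
So $S_f$ is stable for a weight that depends only on $\theta$ and on the dimension vector of $S_f$. Since $\dim S_f\leq\dim P_0$, it remains to show that infinitely many modules occur as $S_f$. As $V$ is irreducible, it is enough to prove that $V_S=\{f\in V\mid S_f\cong S\}$ is not dense in $V$, for each nonzero module $S$.

Suppose that $\theta(S)\leq0$. For $f\in V_S$, the module $S$ is a quotient of $C_f$. Hence $V_S$ lies in the projection to $V$ of
\[
W=\{(f,[p])\in V\times\mathbb P\Hom(P_0,S)\mid p\text{ is surjective and }pf=0\}.
\]
For surjective $p$, the linear map $V\to\Hom(P_1,S)$ given by $f\mapsto pf$ is onto. Thus $W$ is empty, or
\[
\dim W\leq\big(\hom(P_0,S)-1\big)+\big(\dim V-\hom(P_1,S)\big)<\dim V .
\]
In either case $V_S$ is not dense. If $\theta(S)>0$, the same count applies over $\Lambda^{\op}$ through the linear isomorphism $f\mapsto f^*$. Indeed, for $f\in V_S$ the module $DS$ is a quotient of $C_{f^*}\cong DK_f$, and $[f^*](DS)=-\theta(S)$.
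\end{proof}

\section{$\tau$-orbits of projective dimension one}\label{sec:orbits}

We shall find a weight outside the fan by minimizing a quadratic form. The next lemma is well known and ensures that the outcome is rational. Compare \cite{Va}, and Drozd's argument on weakly positive forms in \cite[1.0]{Ri}.

\begin{lemma}\label{lem:rational}
Let $q$ be a quadratic form with rational coefficients, and $\Sigma$ a non-empty finite union of rational polytopes. Then the minimum of $q$ on $\Sigma$ is attained at a rational point.
\end{lemma}

\begin{proof}
Write $q(x)=b(x,x)$ with $b$ symmetric and bilinear. By compactness, the minimum is attained at some $x$, which lies in the relative interior of a face $F$ of one of the polytopes. Let $H$ be the set of those $y$ in the affine hull of $F$ with $b(y,v)=0$ for all vectors $v$ parallel to $F$. By minimality, $x\in H$. For every $y\in H$ we have $q(y)-q(x)=b(y+x,y-x)=0$. Finally, $H$ is defined by linear equations over $\mathbb Q$, so it has rational points arbitrarily close to $x$. Those which are close enough lie in $F$.
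\end{proof}

\begin{proof}[Proof of Proposition C]
Let $q$ be the quadratic form on $K_0(\proj\Lambda)\otimes\mathbb R$ associated with the bilinear form $([P],[Q])\mapsto\hom(P,Q)$. If $f:P_1\to P_0$ is injective, then \eqref{eq:weight} gives
\begin{equation}\label{eq:form}
q([f])=[f](P_0)-[f](P_1)=[f](C_f)=\hom(C_f,C_f)-\hom(C_f,K_f).
\end{equation}
Consider the cone
\[
\Omega=\{\theta\in K_0(\proj\Lambda)\otimes\mathbb R\mid\theta(L)\geq0\text{ for every quotient }L\text{ of }D\Lambda\}.
\]
It is rational and polyhedral, because the quotients of $D\Lambda$ have only finitely many dimension vectors.

We first show that \emph{$q$ is positive on every nonzero weight of $\Omega$ that lies in the fan}. After scaling, such a weight is $[f]$ with $f$ rigid. If $L$ were the image of a nonzero morphism $D\Lambda\to K_f$, then $\Hom(C_f,L)=0$ by rigidity, so $[f](L)<0$ by \eqref{eq:weight}, contrary to $[f]\in\Omega$. Hence $f$ is injective, by \eqref{eq:kernel}. It is not an isomorphism, as $[f]\neq0$. So \eqref{eq:form} gives $q([f])=\hom(C_f,C_f)>0$.

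It now suffices to find a nonzero weight in $\Omega$ with $q\leq0$. For $r\geq1$, put
\[
M_r=X\oplus\tau X\oplus\dots\oplus\tau^{r-1}X,\qquad\theta_r=g^{M_r}.
\]
Since $\pd M_r=1$, we have $\Hom(D\Lambda,\tau M_r)=0$. By \eqref{eq:weight}, this shows that $\theta_r\in\Omega$ and $\theta_r(D\Lambda)=\dim M_r$. Let $\|\cdot\|$ be the maximum norm in the basis of indecomposable projectives, and $d=\dim\Lambda$. As no $\tau^jX$ is zero,
\[
r\leq\dim M_r=\theta_r(D\Lambda)\leq d\,\|\theta_r\| .
\]
On the other hand, $M_r\oplus\tau^rX\cong X\oplus\tau M_r$, so \eqref{eq:form} telescopes:
\begin{align*}
q(\theta_r)&=\hom(M_r,M_r)-\hom(M_r,\tau M_r)\\
&=\hom(M_r,X)-\hom(M_r,\tau^rX)\leq\dim X\cdot\dim M_r .
\end{align*}
The two estimates give $q(\theta_r/\|\theta_r\|)\leq d^2(\dim X)/r$ for all $r$. Hence the minimum of $q$ on $\Sigma=\{\theta\in\Omega\mid\|\theta\|=1\}$ is at most $0$. The set $\Sigma$ is a finite union of rational polytopes, so by Lemma \ref{lem:rational} it has a rational point with $q\leq0$. Clearing denominators gives the required weight.
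\end{proof}

\begin{remark}
Let $\Lambda$ be the Kronecker algebra, with indecomposable projectives $P$ of dimension $3$ and $Q$ of dimension $1$, and let $X$ be the simple injective module. Then $q(a[P]+b[Q])=(a+b)^2$ and $\theta_r=r^2[P]-(r^2+r)[Q]$. The proof finds the ray through $[P]-[Q]$, which is the one ray missing from the fan.
\end{remark}

\section{Generalized standard components and quotient algebras}\label{sec:components}

Let $\cC$ be an infinite generalized standard component of $\Gamma_A$. For a quotient algebra $B$ of $A$, let $\cC_B$ be the set of modules in $\cC$ that are $B$-modules. \emph{We fix a quotient $B$ of least dimension for which $\cC_B$ is infinite.} Powers of the radical are still taken in $\modu A$.

We do not claim that $\cC_B$ is a component of $\Gamma_B$. The following weaker property is enough.

\begin{lemma}\label{lem:translate}
For all but at most $n$ modules $X\in\cC_B$, we have $\tau_BX\in\cC_B$.
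\end{lemma}

\begin{proof}
Let $f$ be a minimal presentation of $X$ over $A$. Then $B\otimes_A f$ is a presentation of $X$ over $B$, so $\tau_BX$ is a summand of $K_{B\otimes f}$. The latter embeds in $K_f=\tau_AX\in\add\cC$, as in the proof of Lemma \ref{lem:transfer}. Moreover, $\tau_BX$ is zero or indecomposable. If $\tau_BX\notin\cC$, Lemma \ref{lem:radical}(2) therefore gives $\Hom(Y,\tau_BX)=0$ for all $Y\in\cC$. Thus every finite direct sum $M$ of such modules $X$ satisfies $\Hom(M,\tau_BM)=0$. By (F2), there are at most $n$ of them.
\end{proof}

The next lemma is the only place where the minimality of $B$ is used.

\begin{lemma}\label{lem:vanishing}
For almost all $Y\in\cC_B$, we have $\Hom(DB,Y)=0=\Hom(Y,B)$.
\end{lemma}

\begin{proof}
The hypotheses also hold for $A^{\op}$, $D\cC$ and $B^{\op}$, so it suffices to treat $\Hom(DB,Y)$. We start with an observation:
\begin{equation}\label{eq:generate}
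\text{if $\cX\subseteq\cC_B$ is infinite, then $DB$ is a quotient of a module in $\add\cX$.}
\end{equation}
Indeed, the annihilator of $\cX$ in $B$ is zero by minimality, so some $M\in\add\cX$ is faithful over $B$. Then $B$ embeds in a power of $DM$ as a right module, and we dualize.

From now on, let $\cX$ be the set of those $X\in\cC_B$ which, for every cofinite subset $\cY$ of $\cC_B$, embed in a module of $\add\cY$.

\smallskip

\emph{Suppose that $\cX$ is infinite.} By \eqref{eq:generate}, there is an epimorphism $p:M\to DB$ with $M\in\add\cX$. Fix $m\geq1$. By Lemma \ref{lem:radical}(1), we have $\Hom(M,Y)=\rad^m(M,Y)$ for almost all $Y\in\cC_B$. So, by the definition of $\cX$, some monomorphism from $M$ to a $B$-module lies in $\rad^m$. As $DB$ is an injective $B$-module, $p$ factors through it. This holds for every $m$, whence $p\in\rad^\infty$. For any $h:DB\to Y$ with $Y\in\cC_B$, we get $hp\in\rad^\infty(M,Y)=0$, and thus $h=0$.

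\smallskip

\emph{Suppose that $\cX$ is finite.} For $N\in\add\cC$, consider the submodule
\[
tN=\{x\in N\mid\text{for almost all $Y\in\cC_B$, every morphism $N\to Y$ kills $x$}\}.
\]
Applying the definition to a basis of $tN$, we see that for almost all $Y\in\cC_B$, every morphism $N\to Y$ kills the whole of $tN$.

We claim that $N/tN\in\add\cX$. Let $\cY\subseteq\cC_B$ be cofinite. After removing finitely many members, we may assume that all morphisms from $N$ to modules of $\cY$ kill $tN$. Conversely, an element killed by all of them lies in $tN$, by definition. So $tN$ is the intersection of their kernels, and hence of finitely many of their kernels. That is, $N/tN$ is the image of a morphism from $N$ to a module of $\add\cY$. By Lemma \ref{lem:radical}(2), it lies in $\add\cC_B$. Since $\cY$ was arbitrary, the claim follows.

By \eqref{eq:generate} applied to $\cC_B$, there is an epimorphism $N\to DB$ with $N\in\add\cC$. As $\cX$ is finite, we can choose $m$ with $\rad^m(N,X)=0$ for all $X\in\cX$. Let $u:N\to N'$ be given by Lemma \ref{lem:radical}(1) for this $m$. The composite $N\to N'\to N'/tN'$ lies in $\rad^m$ and has its target in $\add\cX$, so it is zero. Thus $u(N)\subseteq tN'$. For almost all $Y\in\cC_B$, every morphism $N\to Y$ factors through $u$, and every morphism $N'\to Y$ kills $tN'$. For these $Y$ we obtain $\Hom(N,Y)=0$, and therefore $\Hom(DB,Y)=0$.
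\end{proof}

The pigeonhole principle now provides the required $\tau$-orbit.

\begin{proof}[Proof of Proposition B]
Write $\tau=\tau_B$. By Lemmas \ref{lem:translate} and \ref{lem:vanishing}, there is a finite set $\cE\subseteq\cC_B$ such that every $X$ in the infinite set $\cS=\cC_B\setminus\cE$ satisfies
\[
\tau X\in\cC_B,\qquad\Hom(DB,X)=0,\qquad\Hom(X,B)=0 .
\]
If some $X$ has $\tau^jX\in\cS$ for all $j\geq0$, then $\pd_B\tau^jX=1$ for all $j\geq0$ by \eqref{eq:kernel}, and we take $\Lambda=B$.

Otherwise, each $X\in\cS$ has a least $j\geq1$ with $\tau^jX\notin\cS$. Then $Y=\tau^jX$ belongs to $\cE$, and $X=\tau^{-j}Y$ is determined by the pair $(Y,j)$. Since $\cS$ is infinite and $\cE$ is finite, some $Y$ occurs with arbitrarily large $j$. For this $Y$ we have $\tau^{-i}Y\in\cS$ for all $i\geq1$. In particular, $\tau^{-i}Y\neq0$ and $\Hom(\tau^{-i}Y,B)=0$. Take $\Lambda=B^{\op}$. The modules $\tau_\Lambda^iDY\cong D\tau^{-i}Y$, for $i\geq1$, are nonzero and receive no nonzero morphism from $D\Lambda$. By \eqref{eq:kernel}, the $\Lambda$-module $DY$ has the required property.
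\end{proof}

\begin{proof}[Proof of Theorem A]
$(1)\Rightarrow(2)$. By (F1), the given generalized standard component is infinite. By Propositions B and C, some quotient of $A$ or of $A^{\op}$ is $E$-infinite. Then so is $A$, by Lemma \ref{lem:transfer}.

$(2)\Rightarrow(3)$ is Proposition \ref{prop:stable}.

$(3)\Rightarrow(4)$ and $(3)\Rightarrow(5)$. Let $L$ be the image of a nonzero morphism $S\to S'$ of $\theta$-stable modules. As a quotient of $S$ it satisfies $\theta(L)\geq0$, with equality only if the morphism is injective. As a submodule of $S'$ it satisfies $\theta(L)\leq0$, with equality only if the morphism is surjective. So the morphism is an isomorphism, and the $\theta$-stable modules form a semibrick.

$(5)\Rightarrow(6)\Rightarrow(1)$ is clear.

$(4)\Rightarrow(7)$. Some irreducible component $\mathcal Z$ of some variety $\rep(A,\underline d)$ contains two non-isomorphic bricks. Their orbits have dimension $\dim\GL(\underline d)-1$, the largest possible. A dense orbit in $\mathcal Z$ would have strictly larger dimension than every other orbit in $\mathcal Z$, so there is none.

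$(7)\Rightarrow(1)$. Over a representation-finite algebra, each irreducible component is a finite union of orbits, one of which must be dense.
\end{proof}

\begin{thebibliography}{CKW}

\bibitem[As]{As} S. Asai, \emph{Bicompact torsion classes and conjectures on brick infinite algebras}, arXiv:2604.04505 (2026).

\bibitem[ASS]{ASS} I. Assem, D. Simson, A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras}, Volume 1, Cambridge University Press (2006).

\bibitem[ARS]{ARS} M. Auslander, I. Reiten, S. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge Studies in Advanced Mathematics 36, Cambridge University Press (1997).

\bibitem[AS]{AS} M. Auslander, S. Smal\o, \emph{Preprojective modules over Artin algebras}, J. Algebra 66 (1980), 61--122.

\bibitem[CKW]{CKW} C. Chindris, R. Kinser, J. Weyman, \emph{Module varieties and representation type of finite-dimensional algebras}, Int. Math. Res. Not. (2015), 631--650.

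\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama, G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), 852--892.

\bibitem[HV]{HV} D. Happel, D. Vossieck, \emph{Minimal algebras of infinite representation type with preprojective component}, Manuscripta Math. 42 (1983), 221--243.

\bibitem[Ja]{Ja} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015), 7190--7237.

\bibitem[MS]{MS} P. Malicki, A. Skowro\'nski, \emph{The structure and homological properties of generalized standard Auslander-Reiten components}, J. Algebra 518 (2019), 1--39.

\bibitem[MP1]{MP1} K. Mousavand, C. Paquette, \emph{Hom-orthogonal modules and brick-Brauer-Thrall conjectures}, arXiv:2407.20877 (2024).

\bibitem[MP2]{MP2} K. Mousavand, C. Paquette, \emph{Geometric interactions between bricks and $\tau$-rigidity}, arXiv:2311.14863 (2023).

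\bibitem[MP3]{MP3} K. Mousavand, C. Paquette, \emph{A proof of the Second brick-Brauer-Thrall Conjecture for $E$-infinite algebras}, arXiv:2609.31417 (2026).

\bibitem[MP4]{MP4} K. Mousavand, C. Paquette, \emph{Minimal ($\tau$-)tilting infinite algebras}, Nagoya Math. J. 249 (2023), 221--238.

\bibitem[Ri]{Ri} C. M. Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Mathematics 1099, Springer (1984).

\bibitem[Sk]{Sk} A. Skowro\'nski, \emph{Generalized standard Auslander-Reiten components}, J. Math. Soc. Japan 46 (1994), 517--543.

\bibitem[Va]{Va} S. A. Vavasis, \emph{Quadratic programming is in NP}, Inform. Process. Lett. 36 (1990), 73--77.

\end{thebibliography}

\end{document}
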